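\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\sg}{\widehat{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\title[Neutral inclusions in elasticity]{Rigidity of Hashin's coated spheres and non-existence of coated inclusions neutral to all strains in elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35N25; Secondary 35Q74, 74B05, 74Q20}

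\begin{document}

\begin{abstract}
A coated inclusion is neutral to a uniform strain if inserting it in the matrix leaves the displacement outside unchanged. We prove in every dimension that a coated inclusion of isotropic materials which is neutral to the bulk strain consists of two concentric balls, provided that the core and the shell have different shear moduli and the shell and the matrix have different bulk moduli. Neither condition can be dropped. We then prove that, in contrast with conductivity, no coated inclusion of any shape is neutral to all uniform strains, whatever the matrix is. This holds in every dimension if the core and the shell are isotropic with different shear moduli, and in two and three dimensions if they are anisotropic and the difference of their elasticity tensors is definite. We also characterize the neutral inclusions whose core and shell have the same shear modulus. The main step is to show that the field scattered by the fluctuation of the strain in the core vanishes. For isotropic materials we show that this field is divergence-free outside the core, which makes any ordering of the moduli unnecessary.
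\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It is a classical observation of Hashin \cite{Hashin} that an elastic ball can be hidden from a hydrostatic load by a concentric coating. If the bulk modulus of the surrounding matrix is suitably chosen, then the coated ball does not perturb the displacement in the matrix at all. Inclusions with this property are called neutral. Filling the space with scaled copies of the coated ball produces a composite whose effective bulk modulus is known exactly and attains a Hashin--Shtrikman bound \cite{HS}; see \cite[Chapter 7]{Milton}. In this paper we prove the converse of Hashin's observation, and we prove that there is no analogous construction for general loads.

The corresponding problem in conductivity has been studied extensively. Concentric balls and confocal ellipsoids can be neutral to all uniform fields at once, the matrix being anisotropic in the second case \cite{Kerker, Milton}, and many other shapes can be neutral to a single field \cite{MS}. Converse results for inclusions neutral to all fields were obtained in two dimensions in \cite{KL}, and in three dimensions for an isotropic matrix in \cite{KLS}. For inclusions with imperfect interfaces we refer to the recent paper \cite{EFJKLS}.

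Much less is known in elasticity. Kang \cite{Kang} proved that a planar coated inclusion neutral to the bulk strain consists of concentric disks, under certain restrictions on the moduli. His proof uses complex potentials. On the other hand, coated balls are not neutral to shear (see \cite{CL} and \cite[Chapter 7]{Milton}). This leaves two questions which, as far as we know, have remained open.
\begin{itemize}
\item Are concentric balls the only coated inclusions neutral to the bulk strain in three dimensions?
\item Can a coated inclusion of some other shape, possibly in an anisotropic matrix, be neutral to all uniform strains?
\end{itemize}
For an isotropic core and shell we answer both questions completely. Apart from degenerate choices of the moduli, which we also treat, the answer is yes to the first and no to the second.

Let us fix the setting. Let $d\ge2$. We denote by $\M$ the space of real symmetric $d\times d$ matrices, and write $A:B=\tr(A^TB)$. The subspace of traceless matrices is $\M^\circ$, and $A^\circ=A-d^{-1}(\tr A)I$. An elasticity tensor is a symmetric linear map of $\M$. The isotropic tensor with bulk modulus $\kappa$ and shear modulus $\mu$ is
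\[
\Cb(\kappa,\mu)A=\kappa(\tr A)I+2\mu A^\circ .
\]

A \emph{coated inclusion} is a pair $(D,\Omega)$ of bounded connected open sets with Lipschitz boundaries such that $\overline D\subset\Omega$ and both $\R^d\setminus\overline D$ and $\R^d\setminus\overline\Omega$ are connected. The core $D$, the shell $\Omega\setminus\overline D$ and the matrix $\R^d\setminus\overline\Omega$ carry constant tensors $\Cb_c$, $\Cb_s$ and $\Cb_m$, and $\Cb(x)$ denotes the resulting piecewise constant tensor. We assume that $\Cb_s$ and $\Cb_m$ are positive definite and that $\Cb_c$ is positive semi-definite. Thus the core may be a cavity or a fluid. The moduli of an isotropic phase carry the corresponding subscript.

We say that $(D,\Omega)$ is \emph{neutral to} $E\in\M$ if there is $u\in H^1_{\mathrm{loc}}(\R^d)^d$ such that
\begin{equation}\label{eq_neutral}
\nabla\cdot(\Cb\,\sg u)=0\ \text{ in }\R^d,\qquad u(x)=Ex\ \text{ in }\R^d\setminus\overline\Omega ,
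\end{equation}
where $\sg u=(\nabla u+\nabla u^T)/2$. The strain $E=I$ is the bulk strain, and the elements of $\M^\circ$ are the shear strains.

Let $f=|D|/|\Omega|$. If the core and the shell are isotropic, we set
\[
\eta=\frac{2(d-1)}{d}\,\mu_s ,
\]
and define Hashin's modulus $\kappa_H$ by
\begin{equation}\label{eq_hashin}
\frac1{\kappa_H+\eta}=\frac f{\kappa_c+\eta}+\frac{1-f}{\kappa_s+\eta}.
\end{equation}

Our first result answers the first question.

\begin{theo}\label{theo_bulk}
Let $d\ge2$. Suppose that the three phases are isotropic, $\mu_c\ne\mu_s$ and $\kappa_m\neq\kappa_s$. A coated inclusion $(D,\Omega)$ is neutral to the bulk strain if and only if $D$ and $\Omega$ are concentric balls and $\kappa_m=\kappa_H$.
\end{theo}

Only one load is involved, and no inequality between the moduli is assumed. The next two theorems answer the second question.

\begin{theo}\label{theo_all}
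Let $d\ge2$. Suppose that the core and the shell are isotropic and $\mu_c\ne\mu_s$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Whatever the tensor $\Cb_m$ is, no coated inclusion is neutral to all $E\in\M$.
\item If the matrix is isotropic and $(\kappa_c-\kappa_s)(\mu_c-\mu_s)\ge0$, then no coated inclusion is neutral to all $E\in\M^\circ$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo_aniso}
Let $d=2$ or $3$, and let the three phases be arbitrarily anisotropic. If $\Cb_c-\Cb_s$ is positive definite or negative definite, then no coated inclusion is neutral to all $E\in\M$.
\end{theo}

For example, a cavity cannot be hidden from all uniform strains by a homogeneous coating of any shape and any anisotropy.

To describe the remaining isotropic case $\mu_c=\mu_s$, we introduce two functions which are used throughout the paper. We set
\begin{equation}\label{eq_gw}
g=\chi_\Omega-f^{-1}\chi_D,\qquad w=\Gamma_0*g,
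\end{equation}
where $\Gamma_0$ is the standard fundamental solution of the Laplacian. Then $\Delta w=g$ and $w\in C^1\cap H^2_{\mathrm{loc}}$. Since $\int g=0$, we have $w(x)\to0$ as $|x|\to\infty$, even if $d=2$.

\begin{theo}\label{theo_equal}
Let $d\ge2$. Suppose that the core and the shell are isotropic, $\mu_c=\mu_s$ and $\kappa_c\ne\kappa_s$. A coated inclusion is neutral to $E\in\M$ if and only if $\Cb_mE=\Cb(\kappa_H,\mu_s)E$ and either $\tr E=0$ or $w=0$ outside $\Omega$.
\end{theo}

This is essentially a consequence of Hill's solution for phases with equal shear moduli \cite{Hill}, and we include it to complete the classification. By MacLaurin's theorem, $w=0$ outside $\Omega$ if $D$ and $\Omega$ are confocal ellipsoids. So the hypothesis $\mu_c\neq\mu_s$ cannot be removed from Theorems \ref{theo_bulk} and \ref{theo_all}. The hypothesis $\kappa_m\ne\kappa_s$ is also necessary. If $\kappa_m=\kappa_s$, then neutrality to the bulk strain forces $\kappa_c=\kappa_s$ by Lemma \ref{lemm_range}, and then $u(x)=x$ solves \eqref{eq_neutral} for every shape.

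Our starting point is an idea of Fukushima, Ji and Kang \cite{FJK}, who used it to study the Neumann--Poincar\'e operator in elasticity. They express the Lam\'e operator and its conormal derivative through the divergence and the rotation. The energy then becomes a weighted sum of the squared norms of these two quantities, and a divergence-free solution solves the Lam\'e system for every choice of the Lam\'e constants. We show that neutrality forces the field scattered by the fluctuation of the core strain to be divergence-free outside the core. For this field the bulk modulus of the shell can therefore be replaced by any other number, even a negative one. A suitable choice makes the relevant quadratic form definite, and the field has to vanish.

Some other ingredients are classical. The quadratic form is that of the Hashin--Shtrikman variational principle \cite{HS}, and we sum it over several loads as in the derivation of trace bounds \cite{MK}. What we add is that neutrality makes this sum vanish (Lemma \ref{lemm_orth}). The use of angular derivatives at the end of the proof of Theorem \ref{theo_bulk} follows \cite{KLS}. For the non-existence theorems we show that $D$ and $\Omega$ would have the same normalized second moments. We exclude this by the maximum principle if the shell is isotropic, and by the Faber--Krahn inequality if it is not.

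The plan of the paper is the following. In Section \ref{sec_unif} we decompose the displacement and prove that the scattered field vanishes. Theorems \ref{theo_bulk} and \ref{theo_all} are proved in Sections \ref{sec_bulk} and \ref{sec_all}. Section \ref{sec_aniso} deals with anisotropic phases and Section \ref{sec_equal} with equal shear moduli. We close with some questions which we leave open.

\section{Decomposition of the displacement and div-free scattered fields}\label{sec_unif}

\subsection{Potentials}

Integrals without a domain are taken over $\R^d$, and $\Fs h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$. We write $(\nabla z)_{ij}=\partial_jz_i$ and $a\odot b=(a\otimes b+b\otimes a)/2$. Let $\Lc z=\nabla\cdot(\Cb_s\sg z)$ be the elasticity operator of the shell. Its acoustic matrix $\As(\xi)$ is the symmetric matrix defined by
\[
a\cdot\As(\xi)a=\Cb_s(a\odot\xi):(a\odot\xi).
\]
It is positive definite for $\xi\neq0$.

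For $F\in L^2(\R^d;\M)$, let $\Vc[F]$ be the solution of $\Lc z=\nabla\cdot F$ in $\R^d$ with $\nabla z\in L^2$. It is unique up to an additive constant, and
\begin{equation}\label{eq_symbol}
\Fs(\nabla\Vc[F])(\xi)=\big(\As(\xi)^{-1}\Fs F(\xi)\,\xi\big)\otimes\xi .
\end{equation}
The multiplier is bounded and homogeneous of degree zero. The equation may be tested with any field whose gradient is in $L^2$, and this gives the symmetry
\begin{equation}\label{eq_sym}
\int F:\nabla\Vc[G]=\int\Cb_s\sg\Vc[F]:\sg\Vc[G]=\int G:\nabla\Vc[F].
\end{equation}

Suppose for the moment that the shell is isotropic, and put $\ell=\kappa_s+\eta$. Note that $\ell>\mu_s$. We have
\begin{equation}\label{eq_Ainv}
\As(\xi)^{-1}=\frac{I}{\mu_s|\xi|^2}-\Big(\frac1{\mu_s}-\frac1\ell\Big)\frac{\xi\otimes\xi}{|\xi|^4}.
\end{equation}
It follows that, for $T\in\M$ and scalar $h\in L^2$,
\begin{equation}\label{eq_iso}
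\ell\,\nabla\cdot\Vc[gT]=T:\nabla^2w,\qquad
\ell\,\nabla\Vc[gI]=\nabla^2w,\qquad
\ell\,\nabla\cdot\Vc[hI]=h .
\end{equation}
Let $\rot z=(\partial_iz_j-\partial_jz_i)_{i<j}$. If $\nabla z\in L^2(\R^d)$, then $\int\nabla z:\nabla z^T=\int(\nabla\cdot z)^2$ by Plancherel's theorem. Hence $\|\nabla z\|^2=\|\nabla\cdot z\|^2+\|\rot z\|^2$, where the norms are those of $L^2(\R^d)$, and for every real number $\kappa$
\begin{equation}\label{eq_divrot}
\int\Cb(\kappa,\mu_s)\sg z:\sg z=(\kappa+\eta)\|\nabla\cdot z\|^2+\mu_s\|\rot z\|^2 .
\end{equation}
This is the whole-space form of the energy identities in \cite{FJK}.

We return to a general shell.

\begin{lemm}\label{lemm_cont}
Let $F_1,\dots,F_n\in L^2(\R^d;\M)$ vanish outside $D$ and have integral zero. Let $\sigma$ be a linear combination, with constant coefficients, of the entries of $\nabla\Vc[F_1],\dots,\nabla\Vc[F_n]$. If $\sigma=0$ outside $\overline\Omega$, then $\sigma=0$ outside $\overline D$ and $\int_D\sigma=0$.
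\end{lemm}

\begin{proof}
Each $\Vc[F_j]$ solves a homogeneous elliptic system with constant coefficients in $\R^d\setminus\overline D$. So $\sigma$ is real analytic in this connected set, and hence vanishes there. In particular $\sigma\in L^1$ and $\Fs\sigma$ is continuous. By \eqref{eq_symbol} we have $|\Fs\sigma(\xi)|\le C\sum_j|\Fs F_j(\xi)|$, and the right-hand side tends to $0$ as $\xi\to0$. Thus $\int_D\sigma=\Fs\sigma(0)=0$.
\end{proof}

We call a family $T_1,\dots,T_n\in\M$ \emph{balanced} if $\sum_jT_j\xi\cdot\As(\xi)^{-1}T_j\xi$ is a constant $c$ for $\xi\ne0$. By \eqref{eq_symbol}, a balanced family satisfies
\begin{equation}\label{eq_balanced}
\sum_{j=1}^nT_j:\nabla\Vc[gT_j]=c\,g .
\end{equation}

\begin{lemm}\label{lemm_balanced}
The following families are balanced:
\begin{enumerate}[label={\rm(\roman*)}]
\item a single multiple of $I$, if the shell is isotropic;
\item an orthonormal basis of $\M^\circ$, if the shell is isotropic;
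\item $T_j=\Cb_s^{1/2}S_j$, where $\{S_j\}$ is an orthonormal basis of $\M$, for any shell.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) holds because $\xi\cdot\As(\xi)^{-1}\xi=1/\ell$.

In (ii) the sum is the trace of a quadratic form on $\M^\circ$, so it does not depend on the orthonormal basis. Conjugating the basis by a rotation and using \eqref{eq_Ainv}, we see that the sum is a rotation invariant function of $\xi$. It is also homogeneous of degree zero, and hence constant.

In (iii) we have
\[
\sum_j(a\cdot T_j\xi)^2=|\Cb_s^{1/2}(a\odot\xi)|^2=a\cdot\As(\xi)a
\]
for all $a$. Thus $\sum_jT_j\xi\otimes T_j\xi=\As(\xi)$, and the sum in question equals $d$.
\end{proof}

\subsection{Decomposition of the displacement}

For $E\in\M$ we set
\[
T=(\Cb_m-\Cb_s)E,\qquad \Db=\Cb_c-\Cb_s .
\]
Let $v\in H^1(\R^d)^d$ vanish outside $\Omega$, and let $u=Ex+v$. Then
\[
\Cb\,\sg u=\Cb_s\sg u+\chi_D\Db\,\sg u+(1-\chi_\Omega)T .
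\]
So $u$ solves \eqref{eq_neutral} if and only if
\begin{equation}\label{eq_v}
\Lc v=\nabla\cdot\big(\chi_\Omega T-\chi_D\Db\,\sg u\big)\quad\text{in }\R^d .
\end{equation}

Suppose that this is the case, and let $\bar e$ be the mean of $\sg u$ over $D$. All terms in \eqref{eq_v} have compact support, so we may test it with linear fields. Since $\int\nabla v=0$, we obtain
\begin{equation}\label{eq_mean}
T=f\,\Db\bar e .
\end{equation}
We define the fluctuation $e$ of the core strain, the field $z$ scattered by it, and the field $y$ by
\[
e=\chi_D(\sg u-\bar e),\qquad z=\Vc[\Db e],\qquad y=\Vc[gT].
\]
Since $\int e=0$, Lemma \ref{lemm_cont} applies to $z$. By \eqref{eq_mean}, the right-hand side of \eqref{eq_v} is $\nabla\cdot(gT-\Db e)$. We thus have the decomposition
\begin{equation}\label{eq_decomp}
\nabla v=\nabla y-\nabla z .
\end{equation}
In particular,
\begin{align}
\nabla y&=\nabla z &&\text{in }\R^d\setminus\overline\Omega, \label{eq_out}\\
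\sg y&=e+\sg z+(\bar e-E) &&\text{in }D. \label{eq_in}
\end{align}
When several strains $E_j$ are involved, we attach the index $j$ to $T$, $\bar e$, $e$, $z$ and $y$.

\begin{lemm}\label{lemm_range}
If the inclusion is neutral to $E$ and $T=0$, then $\Db E=0$. If it is neutral to all $E\in\M$, then $\Ran\Db\subset\Ran(\Cb_m-\Cb_s)$.
\end{lemm}

\begin{proof}
If $T=0$, then $\nabla z=-\nabla v$, which vanishes outside $\overline\Omega$. By Lemma \ref{lemm_cont} we have $\int_D\nabla v=0$, so that $\bar e=E$. Now \eqref{eq_mean} gives $\Db E=0$.

If the inclusion is neutral to all strains, it follows that $\Ker(\Cb_m-\Cb_s)\subset\Ker\Db$. Both tensors are symmetric, so the second assertion follows by taking orthogonal complements.
\end{proof}

The next identity is the main consequence of neutrality.

\begin{lemm}\label{lemm_orth}
Suppose that the inclusion is neutral to $E_1,\dots,E_n$ and that the family $T_1,\dots,T_n$ is balanced. Then
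\[
\sum_{j=1}^nJ_j=0,\qquad\text{where}\quad J_j=\int_D\Db e_j:(e_j+\sg z_j).
\]
\end{lemm}

\begin{proof}
Let $\sigma=\sum_jT_j:\nabla z_j$. By \eqref{eq_out} and \eqref{eq_balanced}, we have $\sigma=cg=0$ outside $\overline\Omega$. By Lemma \ref{lemm_cont}, $\sigma$ vanishes outside $\overline D$ and $\int_D\sigma=0$. Using first \eqref{eq_in} and $\int e_j=0$, and then \eqref{eq_sym}, we obtain
\[
\sum_jJ_j=\sum_j\int\Db e_j:\nabla y_j=\sum_j\int g\,T_j:\nabla z_j=(1-f^{-1})\int_D\sigma=0. \qedhere
\]
\end{proof}

\subsection{Vanishing of the scattered field}

\begin{prop}\label{prop_unif}
Suppose that the inclusion is neutral to $E_1,\dots,E_n$, that $T_1,\dots,T_n$ is balanced, and that one of the following conditions holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Db$ is positive definite or negative definite;
\item the core and the shell are isotropic, $\mu_c\ne\mu_s$ and $\kappa_c=\kappa_s$;
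\item the core and the shell are isotropic, $\mu_c\ne\mu_s$, and each $\nabla\cdot y_j$ vanishes outside $\overline\Omega$ and is constant in $D$.
\end{enumerate}
Then, for every $j$,
\begin{equation}\label{eq_unif}
\sg y_j=0\ \text{ in }\R^d\setminus\overline\Omega,\qquad \sg y_j=\bar e_j-E_j\ \text{ in }D .
\end{equation}
\end{prop}

\begin{proof}
We omit the index $j$ when possible, and write $Z=\sg z$.

\emph{Step 1: choice of a reference tensor.} In cases (a) and (b) we put $\Cb_*=\Cb_s$.

In case (c), \eqref{eq_out} and Lemma \ref{lemm_cont} show that $z$ is divergence-free outside $\overline D$ and that $\int_D\nabla\cdot z=0$. By \eqref{eq_in}, $\tr(e+Z)$ is constant in $D$, and its mean over $D$ is zero. Therefore
\begin{equation}\label{eq_trace}
\tr(e+Z)=0\quad\text{a.e. in }\R^d .
\end{equation}
We put $\Cb_*=\Cb(\kappa_*,\mu_s)$, where $\kappa_*=-\eta/2$ if $\mu_c>\mu_s$, and $\kappa_*$ is any number larger than $\kappa_c$ if $\mu_c<\mu_s$.

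Let $\Db_*=\Cb_c-\Cb_*$. This tensor does not depend on $j$. It is definite in cases (a) and (c), and semi-definite with kernel $\R I$ in case (b). In all cases
\[
(\Cb_*-\Cb_s)(e+Z)=0\quad\text{a.e. in }\R^d .
\]
This is trivial in cases (a) and (b), and it follows from \eqref{eq_trace} in case (c). Hence $\Cb_*Z-\Db_*e=\Cb_sZ-\Db e$, and this matrix field is divergence-free by the definition of $z$. Testing with $z$ gives the first of the identities
\begin{equation}\label{eq_star}
\int\Cb_*Z:Z=\int_D\Db_*e:Z,\qquad J=\int_D\Db_*e:(e+Z).
\end{equation}
The second one holds because $\Db-\Db_*=\Cb_*-\Cb_s$ is symmetric and annihilates $e+Z$.

\emph{Step 2: the sign of $J$.} Suppose first that $\Db_*\ge0$. By \eqref{eq_star},
\[
J=\int_D\Db_*e:e+\int\Cb_*Z:Z .
\]
The last integral is positive unless $Z=0$. This is clear if $\Cb_*=\Cb_s$, and it follows from \eqref{eq_divrot} if $\kappa_*=-\eta/2$. So every $J_j$ is non-negative, and hence zero by Lemma \ref{lemm_orth}. We conclude that $Z=0$ in $\R^d$ and $\Db_*e=0$.

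Suppose next that $\Db_*\le0$. Then $\Cb_*$ is positive definite. By \eqref{eq_star},
\begin{align*}
J&=\int_D\Db_*(e+Z):(e+Z)-\int_D\Db_*e:Z-\int_D\Db_*Z:Z\\
&=\int_D\Db_*(e+Z):(e+Z)-\int_D\Cb_cZ:Z-\int_{\R^d\setminus D}\Cb_*Z:Z .
\end{align*}
Each of the three terms is non-positive. By Lemma \ref{lemm_orth} they all vanish, for every $j$.

In both situations we have proved that
\[
Z=0\ \text{ in }\R^d\setminus\overline D,\qquad \Db_*(e+Z)=0\ \text{ in }D .
\]

\emph{Step 3: conclusion.} The first identity in \eqref{eq_unif} now follows from \eqref{eq_out}. By \eqref{eq_in}, the second one is equivalent to $e+Z=0$ in $D$, which is immediate if $\Db_*$ is definite.

In case (b) we know that $e+Z=\theta I$ in $D$ for some scalar function $\theta$. Since $g$ is constant in $D$, we have $\Lc y=0$ there. By \eqref{eq_in} this reads $d\kappa_s\nabla\theta=0$, so $\theta$ is constant. Finally, $\int_De=0$, and $\int_DZ=0$ by Lemma \ref{lemm_cont}. Thus $\theta=0$.
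\end{proof}

\section{Proof of Theorem \ref{theo_bulk}}\label{sec_bulk}

We first reduce neutrality to an over-determined problem for $w$. The matrix need not be isotropic for this.

\begin{prop}\label{prop_hydro}
Suppose that the core and the shell are isotropic and $\mu_c\ne\mu_s$. Let $E\in\M$ satisfy $(\Cb_m-\Cb_s)E=tI$ with $t\ne0$. The inclusion is neutral to $E$ if and only if $\kappa_c\ne\kappa_s$ and
\begin{equation}\label{eq_over}
w=0\ \text{ in }\R^d\setminus\Omega,\qquad
\frac1\ell\,\nabla^2w=\frac{I}{d\,f(\kappa_c-\kappa_s)}-\frac Et\ \text{ in }D .
\end{equation}
\end{prop}

\begin{proof}
Suppose that the inclusion is neutral to $E$. By \eqref{eq_iso} we have $\nabla y=(t/\ell)\nabla^2w$ and $\nabla\cdot y=tg/\ell$. So condition (c) of Proposition \ref{prop_unif} holds for the balanced family $\{tI\}$. It follows that $\nabla^2w=0$ outside $\overline\Omega$ and $(t/\ell)\nabla^2w=\bar e-E$ in $D$.

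The exterior of $\Omega$ is connected and $w$ tends to zero at infinity, so $w=0$ outside $\Omega$. Moreover, \eqref{eq_mean} reads
\[
tI=f(\kappa_c-\kappa_s)(\tr\bar e)I+2f(\mu_c-\mu_s)\bar e^{\,\circ}.
\]
Hence $\kappa_c\ne\kappa_s$ and $\bar e=tI/(d\,f(\kappa_c-\kappa_s))$. This proves \eqref{eq_over}.

Conversely, assume \eqref{eq_over}, and let $v=(t/\ell)\nabla w$ and $u=Ex+v$. Then $v=0$ outside $\Omega$, $\Lc v=t\nabla g$ in $\R^d$, and $\Db\,\sg u=f^{-1}tI$ in $D$. Thus \eqref{eq_v} holds.
\end{proof}

\begin{rema*}
Over-determined problems of the form \eqref{eq_over} also arise in conductivity, from neutrality to $d$ independent fields \cite{KL, KLS}. In elasticity one load suffices. Confocal ellipses are known to give optimal elastic microstructures for suitable non-hydrostatic loads \cite{GK}.
\end{rema*}

If $\kappa_c\ne\kappa_s$, then $\kappa_H\ne\kappa_s$, and \eqref{eq_hashin} can be rewritten as
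\begin{equation}\label{eq_hashin2}
\frac1{\kappa_H-\kappa_s}+\frac1\ell=\frac1f\Big(\frac1{\kappa_c-\kappa_s}+\frac1\ell\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo_bulk}]
We apply Proposition \ref{prop_hydro} with $E=I$ and $t=d(\kappa_m-\kappa_s)$.

Suppose that the inclusion is neutral. Since $\Delta w=1-f^{-1}$ in $D$, taking the trace in \eqref{eq_over} and comparing with \eqref{eq_hashin2} gives $\kappa_m=\kappa_H$. Moreover, $\nabla^2w=aI$ in $D$ with $a=(1-f^{-1})/d\ne0$. As $D$ is connected, we may translate the origin so that $\nabla w=ax$ in $D$.

The functions $x_i\partial_jw-x_j\partial_iw$ are continuous in $\R^d$ and vanish on $\overline D$ and outside $\Omega$. They are harmonic in the shell because $\Delta w=1$ there. By the maximum principle they vanish identically. So $w$ is radial, and $g=\Delta w$ is radial almost everywhere. Since $D$ and $\Omega$ have Lipschitz boundaries, they are invariant under rotations. They are connected and have connected exteriors, so they are balls centered at the origin.

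Conversely, let $D$ and $\Omega$ be concentric balls and $\kappa_m=\kappa_H$. Then $\kappa_c\neq\kappa_s$ because $\kappa_m\ne\kappa_s$. By Newton's theorem, $w=0$ outside $\Omega$ and $\nabla^2w=d^{-1}(1-f^{-1})I$ in $D$. In view of \eqref{eq_hashin2}, this is \eqref{eq_over}.
\end{proof}

\section{Proof of Theorem \ref{theo_all}}\label{sec_all}

We need two lemmas with opposite conclusions.

\begin{lemm}\label{lemm_nonzero}
If $w=0$ outside $\Omega$ and $\nabla^2w$ is a constant matrix $A$ in $D$, then $\int w\ne0$.
\end{lemm}

\begin{proof}
The function $w\in H^2(\R^d)$ has compact support and is not identically zero. For a unit vector $a$ we have $\int_\Omega\partial_a^2w=0$, and therefore
\[
-|\Omega|\,a\cdot Aa=\int g\,\partial_a^2w=\int\Delta w\,\partial_a^2w=\int|\nabla\partial_aw|^2>0 .
\]
So $A$ is invertible, and after a translation we have $w=w_0+\frac12x\cdot Ax$ in $D$ for some constant $w_0$.

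The continuous function $\psi=2w-x\cdot\nabla w$ is harmonic in the shell, vanishes outside $\Omega$, and equals $2w_0$ on $\overline D$. By the maximum principle it does not change sign. It is not identically zero, since otherwise $w$ would be homogeneous of degree two with compact support. Hence $(d+2)\int w=\int\psi\ne0$.
\end{proof}

Let $T_1\in\M^\circ$ be the matrix whose $(1,2)$ and $(2,1)$ entries are $1/\sqrt2$ and whose other entries are zero.

\begin{lemm}\label{lemm_zero}
Suppose that the shell is isotropic. If $w$ and $\sg\Vc[gT_1]$ have compact support, then $\int w=0$.
\end{lemm}

\begin{proof}
The Fourier transforms of $w$ and of $T_1:\nabla\Vc[gT_1]$ are smooth. By \eqref{eq_symbol}, \eqref{eq_Ainv} and $\Fs g=-|\xi|^2\Fs w$, the second transform equals
\[
\left[\Big(\frac1{\mu_s}-\frac1\ell\Big)\frac{2\xi_1^2\xi_2^2}{|\xi|^2}-\frac{|T_1\xi|^2}{\mu_s}\right]\Fs w(\xi).
\]
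Recall that $\ell>\mu_s$. If $\Fs w(0)\ne0$, then $\xi_1^2\xi_2^2/|\xi|^2$ extends smoothly to the origin. Being homogeneous of degree two, it is then a polynomial. This is false, since $|\xi|^2$ does not divide $\xi_1^2\xi_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_all}]
Suppose that there is a neutral inclusion as in (i) or (ii). We complete $T_1$ to an orthonormal basis $T_1,\dots,T_n$ of $\M^\circ$. This family is balanced by Lemma \ref{lemm_balanced}.

There are strains $E_j$, to which the inclusion is neutral, such that $(\Cb_m-\Cb_s)E_j=T_j$. In (i) this follows from Lemma \ref{lemm_range}, because $\M^\circ\subset\Ran\Db$. In (ii) the first assertion of that lemma shows that $\mu_m\ne\mu_s$, and we take $E_j=T_j/(2(\mu_m-\mu_s))$.

We next check that Proposition \ref{prop_unif} applies. If $(\kappa_c-\kappa_s)(\mu_c-\mu_s)\ge0$, then condition (a) or (b) holds. Otherwise we are in the setting of (i), and $\kappa_c\ne\kappa_s$. Then $I\in\Ran\Db$, so Lemma \ref{lemm_range} provides $E$ with $(\Cb_m-\Cb_s)E=I$. By Proposition \ref{prop_hydro}, $\nabla^2w$ vanishes outside $\overline\Omega$ and is constant in $D$. Since $\ell\,\nabla\cdot y_j=T_j:\nabla^2w$, condition (c) holds.

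Thus \eqref{eq_unif} holds in all cases. Taking traces, we see that each $T_j:\nabla^2w$ vanishes outside $\overline\Omega$ and is constant in $D$. The same is true of $\Delta w=g$, and hence of $\nabla^2w$. As before it follows that $w=0$ outside $\Omega$. Now Lemma \ref{lemm_nonzero} gives $\int w\ne0$. On the other hand, $\sg y_1$ has compact support, so Lemma \ref{lemm_zero} gives $\int w=0$. This contradiction proves the theorem.
\end{proof}

\section{The anisotropic case}\label{sec_aniso}

In this section we prove Theorem \ref{theo_aniso}. We suppose throughout that $\Db$ is definite and that $(D,\Omega)$ is neutral to all strains. The role of $w$ is now played by a matrix-valued potential, for which no maximum principle is available. We denote the standard basis of $\R^d$ by $\mathbf e_1,\dots,\mathbf e_d$.

\begin{lemm}\label{lemm_V}
There is $V\in H^2(\R^d;\M)$ such that $V=0$ outside $\Omega$, $\nabla^2V$ is constant in $D$, and the columns $V_k$ of $V$ satisfy $\Lc V_k=g\,\mathbf e_k$.
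\end{lemm}

\begin{proof}
Define $W_{jl}\in L^2(\R^d;\M)$ by $\Fs W_{jl}=\xi_j\xi_l\As(\xi)^{-1}\Fs g$. Since $W_{jl}=W_{lj}$ and $\partial_iW_{jl}=\partial_jW_{il}$, there is $V\in H^2_{\mathrm{loc}}(\R^d;\M)$ with $\partial_j\partial_lV=W_{jl}$. It satisfies $\Lc V_k=g\,\mathbf e_k$. By \eqref{eq_symbol},
\begin{equation}\label{eq_yV}
\nabla\big(\Vc[gT]\big)_i=\sum_{k,l}T_{kl}\nabla\partial_lV_{ik}\qquad(T\in\M).
\end{equation}

By Lemma \ref{lemm_range}, the tensor $\Cb_m-\Cb_s$ is onto. So Proposition \ref{prop_unif} (a) applies to the family in Lemma \ref{lemm_balanced} (iii), which is a basis of $\M$. By linearity, for every $T\in\M$ the strain $\sg\Vc[gT]$ vanishes outside $\overline\Omega$ and is constant in $D$. A field with constant strain in a connected open set is affine there. Since $\nabla\Vc[gT]\in L^2$, the full gradient also vanishes outside $\overline\Omega$ and is constant in $D$.

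By \eqref{eq_yV}, the fields $X_{ikl}=\nabla(\partial_lV_{ik}+\partial_kV_{il})$ have the same two properties. So does $\nabla^2V$, because the symmetry of $V$ gives
\[
2\nabla\partial_lV_{ik}=X_{ikl}+X_{kil}-X_{lik}.
\]
Subtracting an affine function, we obtain $V=0$ outside $\Omega$.
\end{proof}

\begin{lemm}\label{lemm_moments}
We have $\int V=0$, and every polynomial of degree at most two has the same mean over $D$ as over $\Omega$.
\end{lemm}

\begin{proof}
The functions $\Fs V$ and $\Fs g$ are smooth, and $\As(\xi)\Fs V(\xi)=-\Fs g(\xi)I$. Comparing Taylor expansions at the origin, we find that $g$ annihilates affine functions and that
\[
\As(\xi)\int V=q(\xi)I,\qquad q(\xi)=\frac12\int g(x)(x\cdot\xi)^2\,dx .
\]
It therefore suffices to prove that $q=0$.

Suppose that $q\ne0$. Then $\int V$ has an inverse $M$, and $\As(\xi)=q(\xi)M$. With $Q(S)=\Cb_sS:S$, this gives
\[
Q(a\odot\xi)=q(\xi)\,a\cdot Ma .
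\]
The left-hand side is symmetric in $a$ and $\xi$, and positive if both are non-zero. Hence $a\cdot Ma$ is a multiple of $q(a)$, and $Q(a\odot\xi)=p(a)p(\xi)$ for some positive definite quadratic form $p$.

Let $a$ and $b$ be orthonormal with respect to $p$. Then $Q(a\otimes a)=Q(b\otimes b)=1$ and
\[
Q(a\otimes a-b\otimes b)=Q\big((a+b)\odot(a-b)\big)=4 .
\]
The parallelogram law yields $Q(a\otimes a+b\otimes b)=0$. This contradicts the positive definiteness of $\Cb_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_aniso}]
By Lemma \ref{lemm_moments} we may place the origin at the common centroid of $D$ and $\Omega$, and set
\[
\Sigma=\frac1{|D|}\int_Dx\otimes x\,dx=\frac1{|\Omega|}\int_\Omega x\otimes x\,dx .
\]
Let $\phi=\tr V$, and let $A$ be the constant value of $\nabla^2\phi$ in $D$. Let $R$ be the vector formed by the entries of the matrices $\Cb_s^{1/2}\sg V_k$, $k=1,\dots,d$. Its components belong to $H^1(\R^d)$ and vanish outside $\Omega$, so they belong to $H^1_0(\Omega)$. Moreover $R\ne0$ because $g\neq0$.

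We multiply $\Lc V_k=g\,\mathbf e_k$ by $(x\cdot\nabla)V_k$, integrate, and sum over $k$. This gives
\[
\int g\,x\cdot\nabla\phi=-\int R\cdot\big(R+(x\cdot\nabla)R\big)=\frac{d-2}2\int|R|^2 .
\]
Here $\int_\Omega x\cdot\nabla\phi=-d\int\phi=0$ by Lemma \ref{lemm_moments}, and $\int_Dx\cdot\nabla\phi=|D|\,A:\Sigma$ because $D$ is centered at the origin. So the left-hand side equals $-|\Omega|\,A:\Sigma$.

We now multiply the same equation by $\sum_{i,j}\Sigma_{ij}\partial_i\partial_jV_k$. Plancherel's theorem gives
\[
\int g\;\Sigma:\nabla^2\phi=\sum_{i,j}\Sigma_{ij}\int\partial_iR\cdot\partial_jR .
\]
Since $\int_\Omega\nabla^2\phi=0$, the left-hand side again equals $-|\Omega|\,A:\Sigma$. Therefore
\[
\sum_{i,j}\Sigma_{ij}\int_\Omega\partial_iR\cdot\partial_jR=\frac{d-2}2\int_\Omega|R|^2 .
\]
We change variables by $x=\Sigma^{1/2}x'$. It follows that the first Dirichlet eigenvalue of the Laplacian in $\Omega'=\Sigma^{-1/2}\Omega$ satisfies
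\begin{equation}\label{eq_lambda}
\lambda_1(\Omega')\le\frac{d-2}2 .
\end{equation}
This is impossible if $d=2$.

Let $d=3$, and let $\rho$ be the radius of the ball centered at the origin which has the same volume as $\Omega'$. The mean of $|x|^2$ over $\Omega'$ is $3$, and it is at least the mean over this ball, which is $3\rho^2/5$. So $\rho^2\le5$. The Faber--Krahn inequality states that $\lambda_1(\Omega')$ is at least the first eigenvalue $\pi^2/\rho^2$ of the ball. Hence $\lambda_1(\Omega')\ge\pi^2/5>1/2$, which contradicts \eqref{eq_lambda}.
\end{proof}

\section{The case of equal shear moduli}\label{sec_equal}

\begin{proof}[Proof of Theorem \ref{theo_equal}]
Here $\Db S=(\kappa_c-\kappa_s)(\tr S)I$ for $S\in\M$.

Suppose that the inclusion is neutral to $E$. By \eqref{eq_mean} we have $T=tI$ with $t=f(\kappa_c-\kappa_s)\tr\bar e$. By \eqref{eq_iso} we have $\ell\,\nabla y=t\nabla^2w$ and $\ell\,\nabla\cdot z=(\kappa_c-\kappa_s)\tr e$. The trace of \eqref{eq_in} thus becomes
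\[
\frac t\ell\Big(1-\frac1f\Big)=\frac{\kappa_c+\eta}{\ell}\,\tr e+\frac{t}{f(\kappa_c-\kappa_s)}-\tr E\quad\text{in }D .
\]
So $\tr e$ is constant in $D$, and it is zero because its mean is zero. By \eqref{eq_hashin2}, the identity above then says that $t=(\kappa_H-\kappa_s)\tr E$. In other words, $\Cb_mE=\Cb(\kappa_H,\mu_s)E$.

Since $\Db e=0$, we also have $\nabla z=0$. So $t\nabla^2w=0$ outside $\overline\Omega$ by \eqref{eq_out}. If $\tr E\ne0$, then $t\ne0$, and hence $w=0$ outside $\Omega$.

Conversely, assume the stated conditions. Then $T=tI$ with $t=(\kappa_H-\kappa_s)\tr E$. The field $v=(t/\ell)\nabla w$ vanishes outside $\Omega$ and satisfies $\Lc v=t\nabla g$. By \eqref{eq_hashin2}, $u=Ex+v$ satisfies $(\kappa_c-\kappa_s)\nabla\cdot u=t/f$ in $D$. Thus \eqref{eq_v} holds.
\end{proof}

\section*{Discussions}

For an isotropic core and shell, Theorems \ref{theo_bulk}, \ref{theo_all} and \ref{theo_equal} determine the coated inclusions which are neutral to the bulk strain in an isotropic matrix, and those which are neutral to all strains in an arbitrary matrix. If the shear moduli differ, the confocal ellipsoids of conductivity, which are neutral to all fields, have no elastic counterpart.

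We have not settled the following related questions.
\begin{itemize}
\item[(i)] Can the sign condition be removed from Theorem \ref{theo_all} (ii), and the definiteness of $\Cb_c-\Cb_s$ from Theorem \ref{theo_aniso}? In Theorem \ref{theo_all} (i) we avoided such conditions by using the load with $T=I$, which makes the scattered fields divergence-free.
\item[(ii)] Which coated inclusions are neutral to a single strain for which $T$ is not a multiple of $I$? In general such a load does not form a balanced family.
\item[(iii)] Does Theorem \ref{theo_all} remain true if the core has several components? The potential $w$ may then have a different center in each component, and the proof of Lemma \ref{lemm_nonzero} does not apply.
\end{itemize}

\end{document}
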